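\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\re{{\rm e}}
\def\rd{{\rm d}}
\def\rO{{\rm O}}
\def\e{\varepsilon}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{The Limit in Tur\'an's Pure Power Sum Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{{\it AMS subject classification.} Primary 11N30; secondary 05A16, 30B10.}

\begin{abstract}
Let $R_n$ be the least value of $\max_{1\le j\le n}|z_1^j+\dots+z_n^j|$ over complex numbers with $\max_i|z_i|=1$. We prove that $R_n$ converges, at a power rate, to a constant defined by an extremal problem for an integral equation. We also show that this constant exceeds $0.55$; the best explicit lower bound so far was $1/2$. The proofs carry a method of comparing Taylor coefficients, developed for weakly logarithmic assemblies, over to complex weights.
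\end{abstract}

\section{Introduction}

This paper grew out of a question left open by A.\,Y.~Cheer and D.\,A.~Goldston \cite{CG} about the numbers
\[
R_n:=\min_{\max_i|z_i|=1}\ \max_{1\le j\le n}\big|z_1^j+\dots+z_n^j\big|,\qquad z_1,\dots,z_n\in\C .
\]
They asked whether $R_n$ tends to $1$ or to some other limit. Their computations for $n\le55$ suggested a limit near $0.7$.

The problem of estimating $R_n$ goes back to P.~Tur\'an (see \cite{Tu}), who conjectured that $R_n$ is bounded away from zero. F.\,V.~Atkinson \cite{At} confirmed this with $R_n>1/6$. A.~Bir\'o \cite{B1} reached $R_n>1/2$. In \cite{B2} he replaced $1/2$ by a larger absolute constant, without giving its numerical value. In the opposite direction, Bir\'o \cite{B3} proved that $\limsup R_n<1$, and G.~Harcos's optimization of that construction, reported in \cite{B3}, gives $\limsup R_n<0.69368$. (A small computer-assisted improvement of the last number has been announced; we do not need it.) Thus $1$ is not the limit. As far as we know, it has remained open whether there is a limit at all, and no explicit number above $1/2$ has been shown to bound $\liminf R_n$ from below.

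Our starting point comes from probabilistic combinatorics. E.~Manstavi\v cius \cite{M2}, continuing \cite{M1}, studied the coefficients of $\exp\{\sum_j d_jz^j/j\}$ for positive weights $d_j$ that are only assumed to lie between two constants. Such coefficients need not have any asymptotic formula, but they can be compared with each other. By Proposition~1 of \cite{M2}, deleting the first $m$ weights multiplies the $n$th coefficient by an explicit factor, up to a relative error which is a power of $m/n$. We establish a version of this principle for complex weights, where the coefficient may vanish. It makes Tur\'an's problem almost independent of $n$.

For $\bar s=(s_1,\dots,s_n)\in\C^n$, put $\|\bar s\|=\max_j|s_j|$ and
\[
b_k=b_k(\bar s):=[z^k]\exp\bigg\{\sum_{j\le n}\frac{1-s_j}{j}z^j\bigg\},\qquad 0\le k\le n,
\]
where $[z^k]$ extracts the $k$th Taylor coefficient. So $n!\,b_n$ is the total weight of all permutations of $n$ points when each cycle of length $j$ has weight $1-s_j$. Separating the factor $(1-z)^{-1}$, we see that
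\begin{equation}\label{disc}
b_n(\bar s)=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{j_1+\dots+j_k\le n}\ \prod_{i\le k}\frac{s_{j_i}}{j_i}.
\end{equation}
As Lemma \ref{red} below recalls, $R_n$ is the least norm of a zero of $b_n$. Replacing the sums by integrals suggests the following notion.

\smallskip
{\bf Definition.} {\it Let $\cS$ be the class of bounded measurable functions $s\colon(0,1]\to\C$ which vanish near $0$, with the supremum norm. For $s\in\cS$ and $0\le t\le1$, set
\begin{equation}\label{cont}
b(t)=b(t;s):=1+\sum_{k\ge1}\frac{(-1)^k}{k!}\int_{u_1+\dots+u_k\le t}\ \prod_{i\le k}\frac{s(u_i)}{u_i}\,\rd u_i .
\end{equation}
The critical radius is $R:=\inf\{\|s\|:\ s\in\cS,\ b(1;s)=0\}$.}
\smallskip

The sum in (\ref{cont}) is finite. The function $b$ is continuous and equals $1$ near $0$. Writing $t=(t-\sum u_i)+\sum u_i$ under the integral signs gives
\begin{equation}\label{eq}
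t\,b(t)=B(t)-\int_0^t s(u)b(t-u)\,\rd u,\qquad B(t):=\int_0^t b(v)\,\rd v .
\end{equation}
Equations of this kind are familiar from the mean value theory of multiplicative functions (see \cite{GS1}). Our main result answers the question of Cheer and Goldston.

\begin{thm}\label{T1}
There is an absolute constant $c>0$ such that
\[
R_n=R+\rO(n^{-c}).
\]
In particular, the sequence $R_n$ converges.
\end{thm}

The continuous problem is also easier to estimate. This leads to our second result.

\begin{thm}\label{T2}
We have $R>0.55$. Hence $R_n>0.55$ for all sufficiently large $n$.
\end{thm}

Together with Harcos's bound, this gives $0.55<R<0.69368$. The same constant marks the range in which the two-sided estimate for positive weights (\cite{M2}, Lemma 2) survives for complex ones. As usual, $\ll$ stands for $\rO(\cdot)$, and $\asymp$ means that $\ll$ holds in both directions.

\begin{cor}
If $0<r<R$ and $n\ge n_0(r)$, then, uniformly in $\|\bar s\|\le r$,
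\[
|b_n(\bar s)|\asymp_r\exp\bigg\{-\RE\sum_{j\le n}\frac{s_j}{j}\bigg\}.
\]
If $r>R$, this fails for every sufficiently large $n$.
\end{cor}

We do not find a closed form for $R$, and we do not decide whether $R_n$ is monotone. The number $0.55$ was chosen so that the proof can be checked by hand.

\section{Proof of Theorem 1 and the Corollary}

We begin with the standard translation of the problem into the language of coefficients, which also underlies \cite{B1} and \cite{B3}.

\begin{lem}\label{red}
We have $R_n=\min\{\|\bar s\|:\ b_n(\bar s)=0\}$.
\end{lem}

\begin{proof}
Let $\max_i|z_i|=1$. After a rotation and a renumbering, $z_1=1$. If $s_j=\sum_iz_i^j$, then, near $z=0$,
\[
\prod_{i=2}^n(1-z_iz)=\exp\bigg\{\sum_{j\ge1}\frac{1-s_j}{j}z^j\bigg\}.
\]
The left-hand side has degree less than $n$, so $b_n(\bar s)=0$.

Conversely, let $b_n(\bar s)=0$. Factor $\sum_{k<n}b_kz^k=\prod_{i=2}^n(1-z_iz)$, allowing $z_i=0$, and put $z_1=1$. Comparing logarithms modulo $z^{n+1}$ shows that $s_j=\sum_iz_i^j$ for $j\le n$. Dividing all $z_i$ by $\max_i|z_i|\ge1$ does not increase any $|s_j|$.
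\end{proof}

We therefore study the normalized quantities
\[
\Phi_n(\bar s):=b_n(\bar s)\exp\bigg\{\sum_{j\le n}\frac{s_j}{j}\bigg\},\qquad
\Phi(s):=b(1;s)\exp\bigg\{\int_0^1\frac{s(u)}{u}\,\rd u\bigg\}.
\]
Both equal $1$ at the origin. Put $\beta=1-3/\pi$, so that $0<\beta<1/4$. The next statement is the complex counterpart of Proposition 1 in \cite{M2}.

\begin{prop}\label{P1}
Let $\|\bar s\|,\|\bar s'\|\le3/4$. Then $\Phi_n(\bar s)\ll1$. If $1\le m\le n/2$ and $s_j=s_j'$ for all $j>m$, then
\[
\Phi_n(\bar s)-\Phi_n(\bar s')\ll(m/n)^\beta .
\]
The implied constants are absolute.
\end{prop}

As in \cite{M2}, we combine a pointwise bound on the unit circle with Parseval's equality for the logarithmic derivative. Positivity is not available here. In its place we use a dyadic argument in the spirit of the Lipschitz estimates for multiplicative functions \cite{GS2}, \cite{GHS}.

Fix $\|\bar s\|\le3/4$ and put $d_j=1-s_j$. For real $N\in[1,n]$, let
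\[
q_N(z)=\sum_{j\le N}d_jz^j,\qquad F_N(z)=\exp\bigg\{\sum_{j\le N}\frac{d_j}{j}z^j\bigg\},\qquad E_N=|F_N(1)|.
\]
Then $zF_N'=q_NF_N$, and $b_k=[z^k]F_N$ for $k\le N$. Since $\RE d_j\ge1/4$,
\begin{equation}\label{E}
1\le E_{K}\ll(K/N)^{1/4}E_N,\qquad 1\le K\le N\le n .
\end{equation}
Setting $b_k=0$ for $k<0$, we also have
\begin{equation}\label{rec}
kb_k=\sum_{1\le j\le n}d_jb_{k-j},\qquad k\le n.
\end{equation}

\begin{lem}\label{circ}
If $|t|\le\pi$, then $|F_N(\re^{it})|\ll E_N(1+N|t|)^{-\beta}$.
\end{lem}

\begin{proof}
We use the familiar estimate
\[
S(t):=\sum_{j\le N}\frac{1-\cos jt}{j}=\log(1+N|t|)+\rO(1),\qquad |t|\le\pi .
\]
By periodicity, it implies $S(kt)\le\log(1+N|t|)+\log k+\rO(1)$ for integers $k\ge1$. The Fourier expansion
\[
|\re^{ix}-1|=\frac8\pi\sum_{k\ge1}\frac{1-\cos kx}{4k^2-1},\qquad\text{where}\quad\sum_{k\ge1}\frac1{4k^2-1}=\frac12,
\]
now gives $\sum_{j\le N}|\re^{ijt}-1|/j\le(4/\pi)\log(1+N|t|)+\rO(1)$. Consequently,
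\[
\log\frac{|F_N(\re^{it})|}{E_N}\le-S(t)+\frac34\sum_{j\le N}\frac{|\re^{ijt}-1|}{j}\le-\beta\log(1+N|t|)+\rO(1).\qedhere
\]
\end{proof}

\begin{lem}\label{lip}
We have $b_k\ll E_k/k$ for $1\le k\le n$. Moreover,
\[
b_n-b_{n-h}\ll\frac{E_n}{n}\Big(\frac hn\Big)^{\beta},\qquad 1\le h\le n/2 .
\]
\end{lem}

\begin{proof}
Parseval's equality and Lemma \ref{circ} yield
\[
\sum_{k\le N}k^2|b_k|^2\le\max_{|z|=1}|F_N(z)|^2\sum_{j\le N}|d_j|^2\ll NE_N^2 .
\]
By Cauchy's inequality, $\sum_{N/2<k\le N}|b_k|\ll E_N$. Summing over $N,N/2,N/4,\dots$ with the help of (\ref{E}), we get
\begin{equation}\label{L1}
\sum_{0\le k\le N}|b_k|\ll E_N .
\end{equation}
The first claim follows from this and (\ref{rec}).

Put $\Delta_k=b_k-b_{k-h}$. Subtracting two cases of (\ref{rec}) gives, for $k\le N$,
\begin{equation}\label{drec}
k\Delta_k+hb_{k-h}=\sum_{1\le j\le n}d_j\Delta_{k-j}=[z^k]\,q_N(z)(1-z^h)F_N(z).
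\end{equation}
Since $|1-\re^{iht}|\ll(h|t|)^\beta$, Lemma \ref{circ} shows that $(1-z^h)F_N(z)\ll(h/N)^\beta E_N$ on the unit circle. We apply Parseval's equality and Cauchy's inequality as before, and use (\ref{L1}) for the terms $hb_{k-h}$. For $h\le N\le n$, this gives
\[
\sum_{N/2<k\le N}|\Delta_k|\ll\Big(\frac hN\Big)^\beta E_N+\frac hN E_N\ll\Big(\frac hn\Big)^\beta\Big(\frac Nn\Big)^{1/4-\beta}E_n .
\]
We sum this over $N=n2^{-i}\ge h$. The remaining indices satisfy $k<h$, so $\Delta_k=b_k$. By (\ref{L1}) and (\ref{E}), they contribute $\rO\big((h/n)^{1/4}E_n\big)$. Hence
\[
\sum_{k\le n}|\Delta_k|\ll(h/n)^\beta E_n .
\]
It remains to use (\ref{drec}) with $k=n$, together with $b_{n-h}\ll E_n/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We have $E_n/n\asymp|\exp\{-\sum_{j\le n}s_j/j\}|$, so $\Phi_n\ll1$ by Lemma \ref{lip}. Since $\partial b_n/\partial s_h=-b_{n-h}/h$, the same lemma gives
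\[
\frac{\partial\Phi_n}{\partial s_h}=\frac{b_n-b_{n-h}}{h}\exp\bigg\{\sum_{j\le n}\frac{s_j}{j}\bigg\}\ll\frac1h\Big(\frac hn\Big)^\beta,\qquad h\le n/2,
\]
throughout the polydisc $\|\bar s\|\le3/4$. Integrate along the segment from $\bar s'$ to $\bar s$ and sum over $h\le m$.
\end{proof}

We can now compare the discrete and the continuous problems. For $s\in\cS$, let $s^{[n]}$ be the vector with coordinates $n\int_{(j-1)/n}^{j/n}s(u)\,\rd u$, $1\le j\le n$. Clearly $\|s^{[n]}\|\le\|s\|$.

\begin{lem}\label{appr}
Uniformly in $s\in\cS$ with $\|s\|\le3/4$, and for all large $n$,
\[
\Phi(s)=\Phi_n(s^{[n]})+\rO(n^{-\beta/5}).
\]
In particular, $\Phi(s)\ll1$.
\end{lem}

\begin{proof}
First suppose that $s$ vanishes on $(0,m/n]$, where $1\le m\le n$ is an integer. Put $\ell=\log(n/m)$ and $\hat u=\lceil nu\rceil/n$. By (\ref{disc}), $b_n(s^{[n]})$ is obtained from (\ref{cont}) with $t=1$ on replacing each $u_i$ by $\hat u_i$, both in the denominators and in the condition $\sum u_i\le1$.

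For $u>m/n$ we have $0\le1/u-1/\hat u\le1/(mu)$. So the new denominators change the $k$th integral by at most $k\ell^k/m$. The two conditions differ only when $1-k/n<\sum u_i\le1$, and this set contributes at most $k\ell^{k-1}/m$. Therefore
\[
|b(1;s)-b_n(s^{[n]})|\le(1+\ell)\re^\ell/m .
\]
The two normalizing exponents have modulus at most $\ell$ and differ by at most $\ell/m$. Also $|b(1;s)|\le\re^\ell$. Thus
\begin{equation}\label{crude}
\Phi(s)-\Phi_n(s^{[n]})\ll\re^{3\ell}/m=n^3/m^4 .
\end{equation}
In particular, $\Phi_n(s^{[n]})\to\Phi(s)$ for every fixed $s\in\cS$ with $\|s\|\le3/4$.

In the general case, take $m=\lceil n^{4/5}\rceil$. Let $\tilde s$ equal $s$ on $(m/n,1]$ and $0$ elsewhere. By Proposition \ref{P1},
\[
\Phi_{Kn}(s^{[Kn]})-\Phi_{Kn}(\tilde s^{[Kn]})\ll(m/n)^\beta\ll n^{-\beta/5}
\]
uniformly in integers $K\ge1$. We use this for $K=1$ and in the limit $K\to\infty$, and we apply (\ref{crude}) to $\tilde s$. The three estimates add up to the claim.
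\end{proof}

The next lemma turns an approximate zero into an exact one.

\begin{lem}\label{zero}
Let $g$ be entire, $g(0)=1$, and $|g(w)|\le C$ for $|w|\le1.04$. If $|g(1)|\le\e$ and $\e$ is small enough in terms of $C$, then $g$ has a zero $w$ with $|w-1|\ll_C\e^{c_1}$, where $c_1=c_1(C)>0$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_J$ be the zeros in $|w|\le1.03$, counted with multiplicity. Jensen's formula gives $J\ll_C1$. Write $g(w)=g_1(w)\prod_i(w-w_i)$. By the maximum principle, $|g_1|\le C_1:=100^JC$ in $|w|\le1.04$. Also $|g_1(0)|\ge1.03^{-J}$.

The function $\log(C_1/|g_1|)$ is harmonic and nonnegative in $|w|<1.03$. Harnack's inequality therefore gives $|g_1(1)|\gg_C1$, whence $\prod_i|1-w_i|\ll_C\e$. For small $\e$, this forces $J\ge1$ and $\min_i|1-w_i|\ll_C\e^{1/J}$.
\end{proof}

Finally, we need to know that the extremal vectors lie well inside the range of Proposition \ref{P1}. This follows from the bound quoted in the Introduction. For completeness, we verify a simple case of Bir\'o's construction \cite{B3}.

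\begin{lem}\label{up}
For all large $n$, we have $R_n\le1/\sqrt2$.
\end{lem}

\begin{proof}
Let $\theta=(1+i)/2$ and $a_k=[z^k](1-z)^{-\theta}\sim k^{\theta-1}/\Gamma(\theta)$. Take $s_j=1-\theta$ for $j\le n/2$, and note that $|1-\theta|=1/\sqrt2$. Then
\[
b_n=a_n+\sum_{n/2<j\le n}(1-\theta-s_j)\frac{a_{n-j}}{j}.
\]
As the remaining $s_j$ run over the disc $|s_j|\le1/\sqrt2$, the sum $\sum s_ja_{n-j}/j$ fills the disc of radius $2^{-1/2}\sum|a_{n-j}|/j$ about $0$. Multiply by $\Gamma(\theta)n^{1-\theta}$ and let $n\to\infty$. We see that $b_n$ can be made zero for all large $n$, provided that
\[
|1+(1-\theta)I(\theta)|<\frac{I(1/2)}{\sqrt2},\qquad I(\theta):=\int_0^{1/2}\frac{v^{\theta-1}}{1-v}\,\rd v=\sum_{k\ge0}\frac{2^{-\theta-k}}{\theta+k}.
\]
The right-hand side is $\sqrt2\log(1+\sqrt2)>1.24$. On the left, the terms with $k\le3$ give a number of modulus less than $1.192$, and the others add at most $1/72$.
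\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $n$ be large. Note that $1.04\cdot0.72<3/4$.

Choose $\bar s$ with $b_n(\bar s)=0$ and $\|\bar s\|=R_n\le1/\sqrt2$. Define $s(u)=s_{\lceil nu\rceil}$ for $u>1/n$, and $s(u)=0$ otherwise. The vectors $s^{[n]}$ and $\bar s$ differ only in the first coordinate. By Proposition \ref{P1} and Lemma \ref{appr}, the entire function $g(w)=\Phi(ws)$ is bounded by an absolute constant in $|w|\le1.04$, and $g(1)\ll n^{-\beta/5}$. Lemma \ref{zero} provides a zero $w=1+\rO(n^{-c})$. Hence
\[
R\le|w|R_n\le R_n+\rO(n^{-c}).
\]
In particular, $R\le1/\sqrt2$.

Conversely, choose $s\in\cS$ with $b(1;s)=0$ and $\|s\|\le R+1/n\le0.72$. The same reasoning applies to $g(w)=\Phi_n(ws^{[n]})$. It yields $w=1+\rO(n^{-c})$ with $b_n(ws^{[n]})=0$. By Lemma \ref{red}, $R_n\le R+\rO(n^{-c})$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Fix $r'\in(r,R)$. For large $n$ we have $R_n>r'$. Then $g(w)=\Phi_n(w\bar s)$ has no zeros in $|w|\le r'/r$, and it is bounded there by Proposition \ref{P1}. Since $g(0)=1$, Harnack's inequality gives $|g(1)|\gg_r1$. If $r>R$, then $R_n<r$ for large $n$, so $b_n$ has a zero of norm less than $r$.
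\end{proof}

\section{Proof of Theorem 2}

Bir\'o's argument \cite{B1} bounds the integral in (\ref{eq}) by $\|s\|\int_0^t|b|$, separately for each $t$. We add the information that this bound cannot be nearly attained over a long range of $t$. That information again comes from a comparison: $B(t)$ stays within a fixed factor of an explicit exponential of $s$.

Put $r=0.5501$. We suppose that $s\in\cS$, $\|s\|\le r$ and $b(1;s)=0$, and we derive a contradiction. For $0<t\le1$, consider the probability density
\[
\kappa_t(v)=\tfrac23\,t^{-2/3}v^{-1/3},\qquad 0<v<t,
\]
and set
\[
A(t)=\int_0^t|b(v)|\,\rd v,\qquad Q(t)=\int_0^t\frac{|b(v)|^2}{\kappa_t(v)}\,\rd v .
\]
By Cauchy's inequality, $0<A^2\le Q$. Where $B(t)\ne0$, define
\[
\eta(t)=\frac1{B(t)}\int_0^ts(u)b(t-u)\,\rd u,\qquad M(t)=\frac{Q(t)}{|B(t)|^2}-1 .
\]
Let $D$ denote the operator $t\,\rd/\rd t$. Equation (\ref{eq}) becomes
\begin{equation}\label{DB}
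\frac{DB}{B}=\frac{tb}{B}=1-\eta .
\end{equation}
A subscript $w\in[0,1]$ will indicate that $s$ is replaced by $ws$.

For small $t$ and all $w$, we have $b_w=1$ and $M_w=1/8$, so $r^2Q_w<|B_w|^2$. On the other hand, $b(1)=0$ and (\ref{eq}) give $|B(1)|^2\le r^2Q(1)$. By continuity in $(w,t)$, there is a least $T\in(0,1]$ such that $r^2Q_w(T)=|B_w(T)|^2$ for some $w\in[0,1]$. We replace $s$ by this multiple $ws$. From now on,
\begin{equation}\label{boot}
0<r^2Q_w(t)\le|B_w(t)|^2\qquad(0\le w\le1,\ 0<t\le T),
\end{equation}
and
\begin{equation}\label{end}
M(T)=r^{-2}-1\in(2.3,\,7/3).
\end{equation}
All that follows concerns $0<t\le T$. The second part of the next lemma is the continuous form of Bir\'o's estimate.

\begin{lem}\label{biro}
We have $|\eta_w|\le1$. If $wr=\sin\varphi\cos\varphi$ with $0\le\varphi\le\pi/4$, then $|\eta_w|\le\sin\varphi$.
\end{lem}

\begin{proof}
Put $x=wr$ and $y=A_w^2/|B_w|^2$. Then $|\eta_w|^2\le x^2y$, and the first claim follows from (\ref{boot}). By (\ref{DB}) and the inequality $2a\le1+a^2$,
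\[
Dy=2\sqrt y\,|1-\eta_w|-2y\RE(1-\eta_w)\le1-y+y|\eta_w|^2\le1-y+x^2y^2 .
\]
The right-hand side vanishes at $y=1/\cos^2\varphi$, and $y=1$ for small $t$. The comparison principle for differential inequalities gives $y\le1/\cos^2\varphi$ throughout. Thus $|\eta_w|\le\sin\varphi$.
\end{proof}

We next introduce
\[
\mu(t)=\int_0^ts(u)\kappa_t(t-u)\,\rd u,\qquad \nu=\eta-\mu,
\]
\[
\Lambda(t)=\log\frac{|B(t)|}{t}+\RE\int_0^t\Big(1-\frac ut\Big)^{2/3}\frac{s(u)}{u}\,\rd u .
\]
By Fubini's theorem, the last integral equals $\int_0^t\mu(y)\,\rd y/y$. Together with (\ref{DB}), this shows that
\begin{equation}\label{DL}
D\Lambda=-\RE\nu .
\end{equation}

\begin{lem}\label{stor}
We have $|\Lambda(t)|<0.31$.
\end{lem}

\begin{proof}
For $0\le\rho\le1$, put
\[
H(\rho)=\int_0^1\frac{v^{1-\rho}-v}{1-v}\,\rd v=\sum_{k\ge2}\frac{\rho}{k(k-\rho)}.
\]
This function is increasing and $H(1)=1$. The terms with $k\ge5$ add up to at most $\rho/4$. Evaluating the first three terms, we find
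\[
H(1/3)<1/4,\qquad H(\rho)\le7\rho/8\quad\text{for }\rho\le1/\sqrt2 .
\]

From (\ref{cont}) we obtain $\partial B_w(t)/\partial w=-\int_0^ts(u)B_w(t-u)\,\rd u/u$. The substitution $u=(1-v)t$ then gives
\[
\frac{\partial\Lambda_w(t)}{\partial w}=\RE\int_0^1s\big((1-v)t\big)\bigg(v^{2/3}-\frac{B_w(vt)}{B_w(t)}\bigg)\frac{\rd v}{1-v}.
\]
Let $\rho_w=\sup|\eta_w|$. By (\ref{DB}),
\[
\bigg|\frac{B_w(vt)}{B_w(t)}-v\bigg|=v\bigg|\exp\bigg\{\int_{vt}^t\eta_w(y)\frac{\rd y}{y}\bigg\}-1\bigg|\le v^{1-\rho_w}-v .
\]
Hence $|\partial\Lambda_w/\partial w|\le r\big(H(1/3)+H(\rho_w)\big)$.

We integrate over $0\le w\le1$, starting from $\Lambda_0=0$. For $wr\le1/2$ we substitute $wr=\sin\varphi\cos\varphi$ and use the second part of Lemma \ref{biro}. For $wr>1/2$ we use its first part. This gives
\[
|\Lambda|\le\frac r4+\frac78\int_0^{\pi/4}\sin\varphi\cos2\varphi\,\rd\varphi+\Big(r-\frac12\Big)
=\frac{5r}4-\frac12+\frac{7(\sqrt2-1)}{24}<0.31.\qedhere
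\]
\end{proof}

\begin{lem}\label{lyap}
At every point where $4/5\le M\le7/3$, we have
\[
D\Big(\log M+\frac53\Lambda\Big)\le0 .
\]
\end{lem}

\begin{proof}
Fix $t$, and let $v$ be random with density $\kappa_t$. Put $X=s(t-v)$ and $Y=b(v)/\big(B(t)\kappa_t(v)\big)$. Then
\[
\mathbf{E}X=\mu,\qquad \mathbf{E}Y=1,\qquad \mathbf{E}|Y-1|^2=M,\qquad \mathbf{E}(X-\mu)(Y-1)=\nu .
\]
Cauchy's inequality gives $|\nu|^2\le(r^2-|\mu|^2)M$, that is,
\begin{equation}\label{cs}
|\mu|^2+|\nu|^2/M\le r^2 .
\end{equation}
Further, $DQ=\frac23Q+\frac32t^2|b|^2$. Combined with (\ref{DB}), this yields
\[
DM=\tfrac32\big|\eta-\tfrac13\big|^2+\big(2\RE\eta-\tfrac43\big)M .
\]
By (\ref{DL}) and (\ref{cs}), for every $\lambda\ge0$ the derivative in the lemma is at most
\[
G:=\frac{3}{2M}\Big|\mu+\nu-\frac13\Big|^2-\frac43+2\RE\mu+\frac13\RE\nu+\lambda\Big(r^2-|\mu|^2-\frac{|\nu|^2}{M}\Big).
\]

We take $\lambda=17/5$ for $4/5\le M\le1$, and $\lambda=16/5$ for $1<M\le7/3$. For fixed $\mu,\nu,\lambda$, the quantity $G$ is an affine function of $1/M$. It therefore suffices to show that $G\le0$ for all complex $\mu,\nu$ at the endpoints of these two intervals.

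In the variables $\eta=\mu+\nu$ and $\omega=\mu-\nu/M$, we have
\[
G=\lambda r^2+\frac1{6M}-\frac43-p|\eta|^2+q\RE\eta+\frac{M}{1+M}\Big(\frac53\RE\omega-\lambda|\omega|^2\Big),
\]
where
\[
p=\frac{\lambda}{1+M}-\frac3{2M},\qquad q=\frac{M^2+3M-3}{3M(1+M)} .
\]
If $p>0$, completing the squares gives $G\le G_0-4/3$, where
\[
G_0=\lambda r^2+\frac1{6M}+\frac{q^2}{4p}+\frac{25M}{36\lambda(1+M)} .
\]
The four cases are as follows.
\[
\begin{array}{c|c|c|c|c}
M&\lambda&p&q&G_0\text{ is less than}\\ \hline
4/5&17/5&1/72&1/108&1.3296\\
1&17/5&1/5&1/6&1.3324\\
1&16/5&1/10&1/6&1.3130\\
7/3&16/5&111/350&17/42&1.3209
\end{array}
\]
In each of them $p>0$ and $G_0<4/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $M$ is continuous, equals $1/8$ for small $t$, and satisfies (\ref{end}). Let $t_0$ be the last point before $T$ at which $M=4/5$. By (\ref{boot}), we have $4/5\le M\le7/3$ on $[t_0,T]$. Lemmas \ref{lyap} and \ref{stor} then give
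\[
M(T)\le\frac45\exp\Big\{\frac53\big(\Lambda(t_0)-\Lambda(T)\big)\Big\}\le\frac45\,\re^{31/30}<2.25,
\]
which contradicts (\ref{end}). Thus $b(1;s)\ne0$ whenever $s\in\cS$ and $\|s\|\le0.5501$. Hence $R\ge0.5501$, and the assertion about $R_n$ follows from Theorem \ref{T1}.
\end{proof}

\end{document}
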